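\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\score}{\mathit{score}}
\newcommand{\lead}{\mathit{lead}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Little Noise Makes Candidate Control\\ in Copeland Elections Easy to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computational complexity is meant to protect elections from a chair who adds, deletes, or partitions candidates. Faliszewski et al.~\cite{fhhr} proved that every constructive attack of this kind is NP-hard for Copeland voting. We ask how much of this protection remains outside the worst case. Let the head-to-head contests be arbitrary, except that each is upset independently with a small constant probability. We show that control by deleting candidates then has an asymptotic polynomial-time approximation scheme: with $m$ candidates, the chair finds a successful attack of size $(1+\eps)\opt+O(\log m)$. This result is tight in two respects. Without noise no constant factor is achievable, and with noise the exact problem stays hard. Control by adding $k$ candidates becomes quasi-polynomial if $\eps k+O(\log m)$ deletions are allowed, and all four types of candidate partition succeed after $O(\log^2 m)$ deletions. We also give an additive approximation scheme under impartial culture. Our main tool needs no noise. In every Copeland$^\alpha$ election, any successful deletion of $k$ candidates can be matched in polynomial time, up to an error of $\eps k+O(\log m)$ in both deletions and points.
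\end{abstract}

\section{Introduction}

Whoever organizes an election can influence its outcome by deciding who runs and in which round. Bartholdi, Tovey, and Trick~\cite{btt} called this \emph{control} and proposed computational hardness as a defense. Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe~\cite{fhhr} showed that Copeland voting, which elects the candidates who do best in the pairwise majority contests, has this defense against all eleven standard types of constructive control. Seven of these types act on the candidates.

NP-hardness leaves two practical questions unanswered. The hard elections might be fragile. And the chair might not need the cheapest attack, being content with one that costs one percent more. For manipulation by voters, such concerns have led to a substantial theory (see, e.g., \cite{fkkn,mr}). Much less is known for control. Rothe and Schend studied its typical-case behavior experimentally~\cite{rs-exp} and surveyed the challenges~\cite{rs}. Bui et al.~\cite{bui} studied its worst-case approximability, though not for Copeland voting. Baumeister, Hogrebe, and Rothe~\cite{bhr} proposed bringing smoothed analysis~\cite{st} to social choice. The ensuing complexity results of Xia and Zheng~\cite{xz1,xz2} concern winner determination.

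We answer both questions for Copeland candidate control. In our model an adversary chooses a probability for each contest, subject only to the condition that neither outcome has probability below a constant $\rho>0$. This model has been used to study tournament solutions and the fixing of knockout brackets~\cite{ksv,ss}. Neither noise nor approximation alone defeats Copeland's resistance to deleting candidates, but together they do. The other six types of candidate control then also give way, once the chair may delete a few candidates as well. Such combined attacks were introduced in~\cite{multi}.

The algorithmic difficulty is that each rival must be \emph{either} deleted \emph{or} outscored, and this condition is not convex. A familiar approach is to guess a small sample of the optimal solution and complete it by linear programming~\cite{alt,akk,lmm,bar}. A sample of constant size misjudges a constant fraction of all $m$ candidates, which is too many when the attack is much smaller than $m$. A sample of logarithmic size costs quasi-polynomial time. We instead use a constant number of rounds. In each round, a linear program exposes only $O(\opt)$ troublesome rivals, and a constant-size sample suffices to judge those. No single round need give a good solution. But a rival can take us by surprise only once, so an average of consecutive rounds does.

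\section{Preliminaries}

An election consists of candidates and of voters, who are either rational (they submit linear orders) or irrational (they submit preference tables). Fix a rational $\alpha\in[0,1]$. For distinct candidates $c$ and $d$, let $a(c,d)$ be $1$, $\alpha$, or $0$ according as $c$ wins, ties, or loses their majority contest. Let $a(c,c)=0$. For a set $K$ of candidates and a distinguished candidate $p$, put
\[
\score_K(c)=\sum_{d\in K}a(c,d),\qquad \lead_K(c)=\score_K(c)-\score_K(p).
\]
We use these formulas also when $c\notin K$. The Copeland$^\alpha$ winners of $K$ are its members of highest score. Candidates other than $p$ are \emph{rivals}. Adding or deleting one candidate changes each lead by at most one.

\begin{description}
\item[Name:] Constructive control by deleting candidates (CCDC).
\item[Given:] An election with candidate set $C$, a candidate $p\in C$, and an integer $k\ge0$.
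\item[Question:] Is $p$ a winner of $C-X$ for some $X\subseteq C-\{p\}$ with $|X|\le k$?
\end{description}

We write $\opt$ for the least such $k$. In control by adding candidates (CCAC), the chair instead adds at most $k$ members of a spoiler set $D$. In CCAC$_{\rm u}$ there is no limit $k$. In the partition types, the chair splits the candidates into $C_1$ and $C_2$. The final round is between the winners of $C_1$ and either all of $C_2$ (CCPC) or the winners of $C_2$ (CCRPC). Tied first-round winners are either all promoted (TP) or all eliminated (TE). Throughout, $m$ is the total number of candidates, spoilers included, and $0<\eps\le1$.

If there are no tied contests, the majority relation is a tournament and $\alpha$ is irrelevant. Every tournament arises from polynomially many rational voters~\cite{mcg}.

\begin{definition}
Let $0<\rho\le1/2$. A random tournament is \emph{$\rho$-noisy} if its contests are independent and each outcome of each contest has probability at least $\rho$.
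\end{definition}

One example is an arbitrary tournament in which each contest is reversed with probability $\rho$. Others are the Bradley--Terry and Thurstone models with bounded strengths. Another is any election with a fixed odd number of irrational voters whose table entries are flipped independently with a constant probability in $(0,1/2]$. Our algorithms see only the outcomes of the contests, not their probabilities.

\section{Control}

\subsection{Overview of Results}

Our main result is the following theorem, summarized in Table~\ref{tab}.

\begin{theorem}\label{main}
Fix $\rho$ and $\eps$. There are algorithms such that every $\rho$-noisy tournament has the following properties with probability $1-O(m^{-2})$, simultaneously for all candidates $p$.
\begin{enumerate}
\item[(a)] In expected polynomial time, the first algorithm finds a lower bound $k_0\le\opt$ and a set of at most $(1+\eps)k_0+O(\eps^{-1}\rho^{-2}\log m)$ candidates whose deletion makes $p$ the unique winner.
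\item[(b)] Suppose adding at most $k$ spoilers can make $p$ a winner. In expected time $m^{O(\log m)}$, the second algorithm makes $p$ the unique winner by adding at most $k$ spoilers and deleting at most $\eps k+O(\eps^{-1}\rho^{-2}\log m)$ candidates.
\item[(c)] In polynomial time, the third algorithm deletes $O(\rho^{-1}\log^2m)$ candidates and partitions the rest so that $p$ is the unique winner under each of PC-TE, PC-TP, RPC-TE, and RPC-TP.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&Worst case&\multicolumn{2}{c|}{$\rho$-noisy tournaments}\\ \cline{3-4}
Control type&(Copeland$^{0.5}$)&Time&Extra deletions\\ \hline
DC&NP-hard&\textbf{polynomial}&$\eps k+O(\log m)$\\
AC&NP-hard&\textbf{quasi-polynomial}&$\eps k+O(\log m)$\\
PC-TE, PC-TP&NP-hard&\textbf{polynomial}&$O(\log^2m)$\\
RPC-TE, RPC-TP&NP-hard&\textbf{polynomial}&$O(\log^2m)$\\
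AC$_{\rm u}$&NP-hard&polynomial&none\\ \hline
\end{tabular}
\caption{Constructive candidate control. Boldface entries are new. The worst-case column is from~\cite{fhhr}. The last row follows from the algorithm for Copeland$^0$ in~\cite{fhhr}, as a tournament has no ties.}\label{tab}
\end{table}

Part~(a) also bounds how often CCDC is hard. The answer is certainly ``no'' for budgets below $k_0$, and certainly ``yes'' for budgets at least the size of the set found. So all but $\eps m+O(\log m)$ of the $m$ possible budgets are decided exactly. The same holds for uniformly random rational voters, the model known as \emph{impartial culture}.

\begin{theorem}\label{ic}
Fix $\eps$. Let an odd number $n$ of voters choose independent uniformly random linear orders. With probability tending to one as $\min(m,n)\to\infty$, the following holds for every $p$. In expected polynomial time one can find a lower bound $k_0\le\opt$ and at most $k_0+\eps m$ candidates whose deletion makes $p$ the unique winner.
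\end{theorem}

Section~\ref{near} brings $p$ close to victory in an arbitrary election. Section~\ref{win} uses randomness to close the remaining gap, and Section~\ref{part} treats partitions. Section~\ref{res} shows that Theorem~\ref{main}(a) needs both the noise and the approximation.

\subsection{Approximate Control in Arbitrary Elections}\label{near}

This section uses only that the numbers $a(c,d)$ are rationals in $[0,1]$. It therefore applies to every Copeland$^\alpha$ election, with rational or irrational voters. It applies equally to Borda elections, where $a(c,d)$ is the fraction of voters who prefer $c$ to $d$. Running times omit a fixed polynomial in the input size.

\begin{theorem}\label{nearthm}
There is an algorithm with expected running time $m^{O(\eps^{-12})}$ that, given a CCDC instance, does one of the following. Either it correctly reports that $\opt>k$, or it deletes at most $k+g$ rivals so that every remaining rival has lead at most $g$, where $g=\eps k+O(\eps^{-1}\log m)$.
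\end{theorem}

The case $k=0$ is trivial, so let $k\ge1$. Put $t=\lceil10/\eps\rceil$ and $\eta=1/t$. Let $R=C-\{p\}$ and
\[
\mathcal P=\Big\{x\in[0,1]^R:\sum_dx_d\le k\Big\}.
\]
For $c\in R$ define the affine function
\[
f_c(x)=\frac1k\Big(\lead_C(c)+\sum_{d\in R}x_d\big(a(p,d)-a(c,d)\big)\Big).
\]
If $x$ is the indicator vector of $X$, then $kf_c(x)=\lead_{C-X}(c)$. The following lemma finds a fractional attack that almost entirely deletes the rivals it fails to hold down.

\begin{lemma}\label{frac}
If $\opt\le k$, then in deterministic time $m^{O(t^{12})}$ one can find $\bar x\in\mathcal P$ such that the set $W=\{c\in R:f_c(\bar x)>4\eta\}$ satisfies
\begin{equation}\label{goal}
\sum_{c\in W}(1-\bar x_c)\le4\eta k.
\end{equation}
\end{lemma}

\begin{proof}
Let $X^*$ be a successful set of at most $k$ deletions, with indicator vector $x^*$. Thus $f_c(x^*)\le0$ for $c\notin X^*$. Let $M=\{c\in R:\lead_C(c)>k\}$. Then $M\subseteq X^*$, and for $c\notin M$ we have $f_c\le2$ throughout $\mathcal P$. Hence $x^*$ satisfies
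\begin{equation}\label{base}
x\in\mathcal P,\qquad x_c=1\ \ (c\in M),\qquad f_c(x)\le2x_c\ \ (c\in R-M).
\end{equation}
Call a vector a \emph{sample} if it is the average of $4t^{10}$ vectors, each of which is either zero or $k$ times a standard basis vector. There are at most $m^{4t^{10}}$ samples.

\emph{The algorithm.} There are $t^2$ rounds. Before round $i$ we have disjoint sets $H_1,\dots,H_{i-1}\subseteq R-M$, an estimate $e_c$ for each of their members, and the subsets $B_j=\{c\in H_j:e_c>\eta\}$. Round $i$ has three steps.
\begin{enumerate}
\item By linear programming, find a point $x^i$ that satisfies~\eqref{base} and, for every $j<i$,
\begin{equation}\label{cuts}
\sum_{c\in H_j}|f_c(x)-e_c|\le\eta^4k,\qquad \sum_{c\in B_j}(1-x_c)\le\eta^3k.
\end{equation}
If there is no such point, abandon the current branch.
\item Let $H_i$ consist of the rivals $c\notin M\cup H_1\cup\dots\cup H_{i-1}$ with $f_c(x^i)>\eta$.
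\item Branch over all samples $y$, setting $e_c=f_c(y)$ for $c\in H_i$.
\end{enumerate}
At the end of a branch, split the rounds into $t$ blocks of $t$ consecutive rounds. For each block $J$, test whether $\bar x=\frac1t\sum_{i\in J}x^i$ satisfies~\eqref{goal}. There are at most $m^{4t^{12}}$ branches.

\emph{Some branch keeps $x^*$ feasible.} Suppose $x^*$ is feasible in round $i$. By~\eqref{base}, each $c\in H_i$ has $x^i_c>\eta/2$, so $|H_i|\le2kt$.

Consider the random vector that equals $k$ times the $d$th basis vector with probability $1/k$ for each $d\in X^*$, and is zero otherwise. Its mean is $x^*$. The value of $f_c$ at this vector lies in an interval of length two, so its variance is at most one. The average $y$ of $4t^{10}$ independent copies therefore satisfies $\mathbb E|f_c(y)-f_c(x^*)|\le1/(2t^5)$. Summing over $H_i$ shows that some sample gives
\[
\sum_{c\in H_i}|f_c(x^*)-e_c|\le\eta^4k.
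\]
Each $c\in B_i-X^*$ contributes more than $\eta$ to this sum, so $|B_i-X^*|\le\eta^3k$. Thus $x^*$ satisfies~\eqref{cuts} for $j=i$ as well. Fix a branch that chooses such a sample in every round.

\emph{Some block of this branch passes the test.} The sets $B_j$ are disjoint, so
\[
\sum_j|B_j|\le|X^*|+t^2\eta^3k\le2k.
\]
Choose a block $J$ with $\sum_{j\in J}|B_j|\le2\eta k$, and let $\bar x$ be its average. Put $Z=M\cup\bigcup_{j\le\max J}B_j$. We have $\bar x_c=1$ on $M$. For $j<\min J$, all points $x^i$ with $i\in J$ satisfy the second constraint in~\eqref{cuts}, and hence so does $\bar x$. Therefore
\begin{equation}\label{Z}
\sum_{c\in Z}(1-\bar x_c)\le t^2\eta^3k+2\eta k=3\eta k.
\end{equation}

Now let $c\in R-Z$. If $c$ lies in no $H_j$ with $j\le\max J$, then $f_c(x^i)\le\eta$ for all $i\in J$, and so $c\notin W$. Otherwise $c\in H_j-B_j$ for one such $j$. Then $f_c(x^i)$ is at most $\eta$ for $i<j$, at most $2$ for $i=j$, and at most $\eta+|f_c(x^i)-e_c|$ for $i>j$. Averaging gives
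\[
f_c(\bar x)\le3\eta+r_c,\qquad\text{where}\quad r_c=\frac1t\sum_{i\in J,\ i>j}|f_c(x^i)-e_c|.
\]
The first constraint in~\eqref{cuts} gives $\sum_cr_c\le t^2\eta^4k=\eta^2k$. So at most $\eta k$ of these rivals have $r_c>\eta$, and $|W-Z|\le\eta k$. Together with~\eqref{Z}, this proves~\eqref{goal}.
\end{proof}

We pass to an integral attack by randomized rounding~\cite{rt}. Put $\lambda=\eta k+3t\ln(2m+2)$. Consider a sum of independent variables, each within one of its mean, with total variance at most $k$. By Bernstein's inequality, it exceeds its mean by more than $\lambda$ with probability at most
\begin{equation}\label{bern}
\exp\Big(-\frac{\lambda^2}{2k+2\lambda/3}\Big)\le\frac1{2m+2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{nearthm}]
If the search in Lemma~\ref{frac} finds nothing, report $\opt>k$. Otherwise put each $d\in R$ into a set $X$ independently with probability $\bar x_d$. By~\eqref{bern}, the $m+1$ inequalities
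\[
|X|\le k+\lambda,\qquad|W-X|\le4\eta k+\lambda,\qquad\lead_{C-X}(c)\le kf_c(\bar x)+\lambda\quad(c\in R)
\]
all hold with probability at least $1/2$. Repeat until they do, and delete $X\cup W$. This takes at most $k+4\eta k+2\lambda$ deletions. Each remaining rival is outside $W$, so its lead is at most
\[
4\eta k+\lambda+|W-X|\le8\eta k+2\lambda\le\eps k+6t\ln(2m+2).\qedhere
\]
\end{proof}

For adding candidates we use a single, larger sample, as in~\cite{alt,lmm}.

\begin{lemma}\label{add}
Suppose adding at most $k$ spoilers can make $p$ a winner. In expected time $m^{O(\eps^{-2}\log m)}$ one can add at most $k$ spoilers so that every participating rival has lead at most $\eps k+O(\eps^{-1}\log m)$.
\end{lemma}

\begin{proof}
Again assume $k\ge1$. For $x\in\mathbb R^D$ and each rival $c\in C\cup D$, let
\[
kf_c(x)=\lead_C(c)+\sum_{d\in D}x_d\big(a(c,d)-a(p,d)\big).
\]
Let $x^*$ indicate a successful attack. Form a random sample $y$ as before, now from $\lceil2t^2\ln(4m)\rceil$ terms. By Hoeffding's inequality and a union bound, some such sample has $|f_c(y)-f_c(x^*)|\le\eta$ for all $c$.

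Try every sample $y$ with $f_c(y)\le\eta$ for all rivals $c\in C$. For each, seek $x\in[0,1]^D$ such that $\sum_dx_d\le k$, $|f_c(x)-f_c(y)|\le\eta$ for all $c$, and $x_d=0$ whenever $f_d(y)>\eta$. For the sample just described, $x^*$ is feasible, so some $x$ is found.

Round $x$ independently. By~\eqref{bern}, with probability at least $1/2$ we add at most $k+\lambda$ spoilers and every participating rival has lead at most $2\eta k+\lambda$. Repeat until this happens. Cancelling the surplus additions raises each lead by at most $\lambda$.
\end{proof}

\subsection{Deleting and Adding Candidates}\label{win}

Deleting a candidate who beats $p$ costs $p$ nothing. In a noisy tournament, deleting many such candidates costs almost every rival a great deal.

Let $s=\lceil24\rho^{-1}\ln m\rceil$. Call a tournament \emph{mixed} if, for all disjoint sets $Y$ and $Z$ of size at least $s$, the members of $Z$ win at least $\frac\rho2|Y||Z|$ of the contests between the two sets.

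\begin{lemma}\label{mixed}
A $\rho$-noisy tournament is mixed with probability at least $1-m^{-s}$.
\end{lemma}

\begin{proof}
By averaging over subsets, it suffices to consider $|Y|=|Z|=s$. By Chernoff's bound, one such pair fails with probability at most $e^{-\rho s^2/8}\le m^{-3s}$. There are at most $m^{2s}$ pairs.
\end{proof}

\begin{lemma}\label{steer}
In a mixed tournament, let $p\in K$ and suppose every rival in $K$ has $\lead_K(c)\le g$, where $g\ge0$. In polynomial time one can make $p$ the unique winner by deleting at most $2(g+s)/\rho+s$ members of $K$.
\end{lemma}

\begin{proof}
Let $r=\lceil2(g+s)/\rho\rceil$. If fewer than $r$ members of $K$ beat $p$, delete them all. Then $p$ wins every remaining contest.

Otherwise let $Y$ consist of any $r$ of them. Let $Z$ be the set of rivals in $K-Y$ who beat fewer than $\rho r/2$ members of $Y$. Since the tournament is mixed, $|Z|\le s-1$. Deleting $Y$ leaves $p$'s score unchanged, so each remaining rival outside $Z$ now has lead at most $g-\rho r/2\le-s$. After we also delete $Z$, all remaining leads are negative.
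\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
By Lemma~\ref{mixed} we may assume that the tournament is mixed. Let $\eps'=\eps\rho/3$.

For~(a), run the algorithm of Theorem~\ref{nearthm} with accuracy $\eps'$ for $k=0,1,2,\dots$. Let $k_0$ be the first value at which it returns an attack. Then $k_0\le\opt$. Apply Lemma~\ref{steer} to the remaining candidates, with $g=\eps'k_0+O(\log m/\eps')$. The total number of deletions is at most
\[
k_0+g+2(g+s)/\rho+s\le k_0+3(g+s)/\rho=(1+\eps)k_0+O(\eps^{-1}\rho^{-2}\log m).
\]
For~(b), combine Lemma~\ref{add} with Lemma~\ref{steer} in the same way.
\end{proof}

Under impartial culture the contests are dependent, but they are asymptotically independent given the candidates' average positions. That is enough.

\begin{proof}[Proof of Theorem~\ref{ic}]
Generate the votes from independent uniform utilities $U_c^v\in[0,1]$, and let
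\[
z_c=\sqrt{12/n}\sum_v\big(U_c^v-\tfrac12\big),\qquad
y_{cd}=\sqrt{3/n}\sum_v\big(\operatorname{sgn}(U_c^v-U_d^v)-2(U_c^v-U_d^v)\big).
\]
Then $c$ beats $d$ exactly if $z_c-z_d+y_{cd}>0$. The variables $z_c$ and $y_{cd}$ (one for each unordered pair) have variance one. They are uncorrelated, because each summand of $y_{cd}$ has mean zero given either of its two utilities. So for any four candidates they converge jointly to independent standard normals as $n\to\infty$.

Let $\Phi$ be the standard normal distribution function. Define a matrix $\Delta$ by $\Delta_{cd}=a(c,d)-\Phi(z_c-z_d)$ for $c\ne d$ and $\Delta_{cc}=0$. In the limit, entries for different unordered pairs are independent and have mean zero given the $z$'s. Hence $\mathbb E[\Delta_{cd}\Delta_{c'd}\Delta_{c'd'}\Delta_{cd'}]\to0$ for distinct $c,c',d,d'$, and so $\mathbb E\operatorname{tr}((\Delta\Delta^{\mathsf T})^2)=o(m^4)$. With probability tending to one, $\Delta$ therefore has spectral norm $o(m)$.

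Put $\delta=\eps/4$. Choose $A>0$ with $2\Phi(-A)<\delta$ and $A'>0$ with $\Phi(A-A')\le\delta/10$. Let $\xi=\delta\,\Phi(-A-A')/10$. With probability tending to one, at most $\delta m$ candidates have $|z_c|>A$. Assume that both events hold. For a set $Y$, call $c$ \emph{exceptional for $Y$} if $|\sum_{d\in Y}\Delta_{cd}|>\xi m$. By the norm bound there are $o(m)$ such candidates, uniformly in $Y$.

For large $m$, Theorem~\ref{nearthm} with accuracy $\xi/2$ gives $k_0\le\opt$ and at most $k_0+\xi m$ deletions that leave a set $K$ with all leads at most $\xi m$. If at most $3\delta m$ members of $K$ beat $p$, delete them and stop. Otherwise
\[
\score_K(p)\ge(|K|-1)/2-\xi m\ge1.4\,\delta m.
\]
Also, at least $2\delta m$ of the candidates in $K$ who beat $p$ have $z_d\le A$. Choose a uniformly random set $Y$ of $\lceil3\delta m\rceil$ candidates in $K$ who beat $p$. Whatever the choice, at least $2\delta m$ of them have $z_d\le A$. Delete $Y$.

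Let $c$ be a remaining rival who is exceptional for neither $K$ nor $Y$. If $z_c<-A'$, then $\score_K(c)\le\delta m+\delta m/10+\xi m\le1.2\,\delta m$. If $z_c\ge-A'$, then $c$ beats at least $20\xi m-\xi m$ members of $Y$. In both cases $\lead_{K-Y}(c)\le-\xi m$. So only $o(m)$ rivals have a larger lead, and deleting them makes $p$ the unique winner. We have used at most $k_0+\eps m$ deletions, and the algorithm never needed to know the $z_c$.
\end{proof}

\subsection{Partitioning Candidates}\label{part}

\begin{lemma}\label{iso}
In any nonempty tournament on at most $m$ candidates, one can in polynomial time delete at most $\log_2m$ candidates so that the rest have a unique winner.
\end{lemma}

\begin{proof}
Let $W$ be the set of winners, with $|W|\ge2$. Some $d\in W$ beats at least one and at most $|W|/2$ members of $W$. Indeed, a member with fewest wins inside $W$ will do, unless it has no wins there. In that case, set it aside and take a member with fewest wins inside the rest of $W$.

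After $d$ is deleted, the winners are exactly the members of $W$ whom $d$ beats. So each deletion at least halves the number of winners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Start with $S=C-\{p\}$. Use Lemma~\ref{iso} to shrink $S$ until it has a unique winner $w$. If $p$ beats $w$, output $C_1=S$ and $C_2=\{p\}$. Under all four rules the final round is between $w$ and $p$, and $p$ wins it. If $w$ beats $p$, delete $w$ and repeat. If $S$ becomes empty, $p$ runs unopposed.

The sequence of distinct candidates $w$ that this procedure would try depends only on contests not involving $p$. So the probability that $p$ loses to the first $\lceil3\rho^{-1}\ln m\rceil$ of them is at most $m^{-3}$. Each try costs at most $1+\log_2m$ deletions. A union bound over $p$ completes the proof.
\end{proof}

\section{Resistance Results}\label{res}

We first show that the noise is needed, even in elections without ties.

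\begin{theorem}
For every constant $\kappa\ge1$, it is NP-hard to find, given a tournament and a candidate $p$, at most $\kappa(\opt+\log m)$ candidates whose deletion makes $p$ a winner.
\end{theorem}

\begin{proof}
We reduce from set cover, which is NP-hard to approximate within any constant factor (see~\cite{ds}). Let $\mathcal S$ be the family of sets. Besides $p$, the candidates are:
\begin{itemize}
\item the members of $\mathcal S$;
\item $|\mathcal S|$ copies of each element of the universe, listed together as $e_1,\dots,e_h$;
\item for each $i$, a set $P_i$ of $i+1$ padding candidates;
\item a set $G$ of $2N+1$ candidates, where $N$ is the number of candidates outside $G$.
\end{itemize}
Each member of $G$ beats exactly $N$ others in $G$, and beats all sets and padding candidates. Candidate $p$ beats exactly the $e_i$ and the members of $G$. Suppose the element of $e_i$ lies in $n_i$ sets. Then $e_i$ beats exactly those sets, the members of $P_i$, the $e_j$ with $j>i$, and all but $n_i$ members of $G$. Contests among sets and padding candidates are arbitrary.

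Now $p$ has score $h+2N+1$, each $e_i$ has score $h+2N+2$, and all other scores are at most $2N$. So deleting a cover makes $p$ a winner.

Conversely, suppose deleting $X$ makes $p$ a winner, with $|X|<|\mathcal S|$. Each element has a copy $e_i$ such that $X$ misses $\{e_i\}\cup P_i$. The lead of $e_i$ drops only when we delete a candidate whom $e_i$ beats and $p$ does not. Hence $X$ contains a set covering that element. Thus every successful $X$ yields a cover of size at most $|X|$ (take all of $\mathcal S$ if $|X|\ge|\mathcal S|$), and $\opt$ is the minimum cover size.

Finally, apply this construction to $n$ disjoint copies of a set cover instance of size $n$. For large $n$ we have $\log m\le n\le\opt$. An attack of size at most $\kappa(\opt+\log m)$ then gives a $2\kappa$-approximate cover in one of the copies.
\end{proof}

Next we show that the approximation is needed, however close the contests are to fair coin flips. In particular, there is no fully polynomial scheme unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

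\begin{theorem}
Fix a rational $\rho\in(0,1/2)$ and $\delta>0$. Suppose a randomized polynomial-time algorithm finds, on every $\rho$-noisy distribution and with probability at least $2/3$, at most $\opt+m^{1-\delta}$ candidates whose deletion makes $p$ a winner. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\begin{proof}
We reduce from the problem of whether a graph with $n$ vertices and edge set $E$ has a clique of size $r\ge2$. We may assume that $n$ is large and that $j=|E|-\binom r2$ is nonnegative. Fix an integer constant $b\ge50$, and set
\begin{gather*}
\gamma=\tfrac12(\tfrac12-\rho),\qquad q=\tfrac12+\gamma,\qquad\ell=n^b,\qquad L=n^4\ell,\qquad N=n^{12}\ell,\qquad\tau=\ell/n^3,\\
h=(1-q)L,\qquad\sigma=h/(4n),\qquad k=rh+(j+\tfrac12)\ell.
\end{gather*}
Note that $k\le n^5\ell$.

\emph{The distribution.} Besides $p$, there are a group $H_v$ of $L$ candidates for each vertex $v$, a group $F_e$ of $\ell$ candidates for each edge $e$, and groups $P$ and $Q$ of $N$ candidates each. Thus $m=\Theta(n^{12}\ell)$. Let $H=\bigcup_vH_v$. The table gives the probability that a row candidate beats a column candidate. All other contests are fair.
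\[
\begin{array}{c|cc}
&H_v&P\\ \hline
Q&q&q\\
p&q&q-qrh/N\\
F_e&q+\gamma\,[v\in e]&q-\gamma(2L-2h+\sigma)/N
\end{array}
\]
This distribution is $\rho$-noisy. By Hoeffding's inequality, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] The score of $p$, and its number of wins against each group, are within $m^{0.6}\le\tau$ of their means.
\item[(ii)] For all candidate sets $Y$ and $K$, the sum $\sum_{c\in Y}\score_K(c)$ is within $2m^{3/2}$ of its mean.
\end{enumerate}
In~(ii), each of the $4^m$ pairs fails with probability at most $2e^{-16m}$. Since $2m^{3/2}\le\tau^2$, it follows that the average score of any $\tau$ or more candidates is within $\tau$ of its mean. Means are always computed with $K$ regarded as fixed.

\emph{Scores after an attack.} Let $|X|\le k$ and $K=C-X$. The surviving members of $Q$ have a common mean score, which we call $S$. A surviving member of $F_{\{u,v\}}$ has mean score
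\begin{equation}\label{edge}
S+\gamma\big(2h-\sigma-|X\cap H_u|-|X\cap H_v|\big)+O(\tau).
\end{equation}
Here the error term accounts for deletions from $P$, since $Lk/N\le\tau$. Define the \emph{waste} of a candidate $d$ by
\[
\omega(d)=[p\text{ beats }d]+\gamma\,[d\notin H\cup P]\ge0,
\]
and the waste of a set by summation. Deleting $d$ raises $\score_K(p)-S$ by exactly $q-\omega(d)$. So by~(i),
\begin{equation}\label{pscore}
\score_K(p)=S+q(|X|-rh)-\omega(X)+O(\tau),\qquad\omega(F_e)=q\ell+O(\tau).
\end{equation}

\emph{A clique gives an attack.} For each clique vertex $v$, delete the $h+O(\tau)$ members of $H_v$ who beat $p$. Delete the $j$ groups $F_e$ whose edges are not in the clique. Also delete $\lceil\ell/4\rceil$ members of $P$ who beat $p$. Then $|X|\le k-\ell/5$, and~\eqref{pscore} gives $\score_K(p)=S+q\ell/4+O(n^2\tau)$.

Every surviving rival has mean score at most $S$. For the edge groups this follows from~\eqref{edge}. For $H\cup P$ it holds because those candidates do no better than $Q$ against anyone, and do worse by $\gamma$ against each member of $Q$. The set $X$ depends only on $p$'s contests. So by Hoeffding's inequality, with probability $1-o(1)$ every rival's score is within $\tau$ of its mean. As $n^2\tau=o(\ell)$, candidate $p$ is then the unique winner.

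\emph{An attack gives a clique.} Suppose (i) and (ii) hold, $|X|\le k$, and $p$ wins in $K$. At least $N-k\ge\tau$ members of $Q$ survive, so $\score_K(p)\ge S-\tau$. By~\eqref{pscore},
\[
\omega(X)\le q(j+\tfrac12)\ell+O(\tau).
\]
A group $F_e$ with fewer than $\tau$ survivors contributes at least $q\ell-O(\tau)$ to $\omega(X)$. There are therefore at most $j$ such groups. Call the edges of the other groups \emph{live}. There are at least $\binom r2$ live edges.

By~\eqref{pscore}, $\score_K(p)\le S+n^2\ell$. So~\eqref{edge} and~(ii) show that each live edge $\{u,v\}$ satisfies
\[
|X\cap H_u|+|X\cap H_v|\ge2h-\sigma-O(n^2\ell).
\]
On the other hand, $|X\cap H_v|\le h+\tau+\omega(X)\le h+n^2\ell$ for every vertex $v$. Since $\sigma=\Theta(n^3\ell)$, every endpoint $v$ of a live edge has
\[
|X\cap H_v|\ge h-2\sigma=h\big(1-\tfrac1{2n}\big).
\]
If there were $r+1$ such endpoints, we would have $|X|\ge rh+h/2>k$. So the live edges span at most $r$ vertices, and these form a clique.

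Choose $b$ so large that $m^{1-\delta}\le\ell/5$. Draw the tournament, run the assumed algorithm, and accept if it returns a successful set of size at most $k$. This accepts with probability at least $2/3-o(1)$ if the graph has a clique of size $r$, and with probability $o(1)$ otherwise.
\end{proof}

\section{Conclusions}

Copeland's resistance to deleting candidates survives noise, and it survives approximation, but it does not survive both. With any constant rate of upsets, an efficient chair pays at most $1+\eps$ times what an unbounded chair pays, plus a logarithmic term. With a few extra deletions, the other six types of candidate control take at most quasi-polynomial time.

These results have limits. The exponent in Theorem~\ref{nearthm} is large, so the theorem rules out an asymptotic hardness guarantee but does not give a practical attack. Apart from Theorem~\ref{ic}, our noise acts on contests, and perturbing the ballots of a large, lopsided electorate need not upset any contest. We do not treat the four types of voter control. It remains open whether adding candidates also admits a polynomial-time scheme, and whether deleting candidates admits one whose exponent does not depend on $\eps$.

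\end{document}
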